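\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\bbA}{{\mathbb{A}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbF}{{\mathbb{F}}}
\newcommand{\bbQ}{{\mathbb{Q}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\Gal}{{\mathrm{Gal}}}
\newcommand{\End}{{\mathrm{End}}}
\newcommand{\Fr}{{\mathrm{Fr}}}

\begin{document}
\title{A short construction of $G_2(p)$ as a Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $G_2(p)$ be the Chevalley group of type $G_2$ over $\bbF_p$. Magaard and Savin \cite{MS} proved that, for a set of primes $p$ of density at least $1/18$, it is the Galois group of an extension of $\bbQ$ unramified outside $5$ and $p$. The purpose of this paper is to give a short proof of their theorem, for an explicit set of density $1/6$. We start from the same data as they do: the Siegel cusp form of Gross and Savin \cite{GS}, and its Satake parameters at $2$ and $3$, computed by Lansky and Pollack \cite{LP}. The idea of playing the Frobenius elements at $2$ and $3$ against each other is also theirs.

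The proof in \cite{MS} is $p$-adic. It shows that the lift to $GL_7$ is cuspidal and Steinberg at $5$, obtains irreducibility from a theorem of Taylor and Yoshida, descends to $\bbQ_p$ by Taylor's theorem on complex conjugation, places the image in a maximal compact subgroup of $G_2(\bbQ_p)$, and then develops a theory of reduction of conjugacy classes. All of these steps can be omitted. We reduce modulo $p$ at once, where descent is automatic, and retain only the characteristic polynomials. By Serre's theorem on tensor products \cite{Se}, they force the residual representation $V$ to satisfy
\[
\Lambda^3V\cong V\oplus S^2V.
\]
Three points remain. 1) $V$ is irreducible. This follows, in Section 2, from the parity of the number of invariants on the two sides. 2) The image lies in $G_2(p)$. In Section 3 we read this off from an invariant trivector, written in an eigenbasis of one Frobenius element. 3) The image is all of $G_2(p)$. This is immediate from Aschbacher's list of maximal subgroups, see Section 4. Sections 5 and 6 contain the application. An appendix, which the proof does not need, shows that Aschbacher's list can be dispensed with too.

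The displayed identity, and its use to produce an invariant trivector, are due to Chenevier \cite{Ch}, who treats subgroups of $SO_7$. We need no invariant quadratic form as input, and we have not seen the parity argument elsewhere. Results of density one are known by deeper methods. Zenteno \cite{Ze} combines residual irreducibility of compatible systems, Fontaine--Laffaille theory, Serre's modularity conjecture and the list of maximal subgroups. Dai \cite{Da} obtains extensions ramified at $p$ alone from an irreducibility theorem, Larsen's maximality theorem and Chenevier's forms of level one. None of these results is used below.

\section{Irreducibility}

We say that an element $g$ of $GL_7$, over any field, is \emph{of type $G_2$} if its eigenvalues, with multiplicity, are
\[
1,\ x_1^{\pm1},\ x_2^{\pm1},\ x_3^{\pm1}\qquad\text{with } x_1x_2x_3=1 .
\]
Then $\det g=1$, and we write the characteristic polynomial of $g$ as $(x-1)P_g(x)$. If $P_g$ is separable then $P_g(\pm1)\neq0$, since a root $\pm1$ would be a double root.

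In Sections 2 and 3, $p>17$ is a prime, $V=\bbF_p^7$, and $H\subseteq GL(V)$ is a group which acts semi-simply and all of whose elements are of type $G_2$. For an $H$-module $M$, let $i(M)=\dim M^H$.

\begin{lemma}\label{L:identity}
The $H$-modules $V\otimes V$ and $\Lambda^3V$ are semi-simple, $V$ is self-dual, and
\begin{equation}\label{E:identity}
\Lambda^3V\cong V\oplus S^2V .
\end{equation}
\end{lemma}
\begin{proof}
By \cite{Se}, a tensor product of semi-simple representations $V_j$ of a group in characteristic $p$ is semi-simple if $\sum(\dim V_j-1)<p$. This applies to $V^{\otimes2}$ and $V^{\otimes3}$, hence all modules in the statement are semi-simple. By the Brauer--Nesbitt theorem it now suffices to compare the eigenvalues of each $g\in H$. For $V$ and $V^*$ they clearly agree. Write the multiset of eigenvalues of $g$ on $V$ as $1+U+U^*$, where $U=\{x_1,x_2,x_3\}$, so that $\Lambda^2U=U^*$ and $\Lambda^3U=1$. Then both sides of (\ref{E:identity}) give
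\[
2\,(1+U+U^*)+S^2U+S^2U^*+U\otimes U^* . \qedhere
\]
\end{proof}

\begin{prop}\label{P:irreducible}
Assume that $H$ contains $a$ and $b$ such that $P_a$ is irreducible over $\bbF_p$, and $P_b$ is separable and has a cubic factor $f\in\bbF_p[x]$. Then $V$ is irreducible.
\end{prop}
\begin{proof}
Suppose not. Under $a$, the space $V$ is the sum of a line and an irreducible module $W$ of dimension $6$. Hence $V=\chi\oplus W$ as an $H$-module, where $\chi$ is a character. Both summands are self-dual, because $V$ is, so $\chi^2=1$. Neither $a$ nor $b$ has the eigenvalue $-1$. Thus, after replacing $H$ by $\langle a,b\rangle$, which still acts semi-simply, we have $\chi=1$. Now (\ref{E:identity}) reads
\[
\Lambda^3W\oplus\Lambda^2W\cong 1\oplus1\oplus W\oplus W\oplus S^2W .
\]
The wedge product $\Lambda^3W\times\Lambda^3W\to\Lambda^6W\cong\bbF_p$ is an invariant symplectic form. By semi-simplicity it is non-degenerate on the invariants, so $i(\Lambda^3W)$ is even. Therefore
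\[
\dim\End_H(W)=i(W\otimes W)=i(\Lambda^2W)+i(S^2W)
\]
is even. On the other hand, $\End_H(W)$ is a division algebra by Schur's lemma, and it acts on the kernel of $f(b)$ in $W$, which has dimension $3$ over $\bbF_p$. So its dimension divides $3$, a contradiction.
\end{proof}

\section{An invariant trivector}

We recall Dickson's description of $G_2$, see \cite{As} or \cite{CH}. If $e_0,e_{\pm1},e_{\pm2},e_{\pm3}$ is a basis of $V\otimes\bar\bbF_p$, then the stabilizer in $SL_7$ of
\begin{equation}\label{E:phi}
\varphi=\sum_{i=1}^3\alpha_i\,e_0\wedge e_i\wedge e_{-i}+\beta\, e_1\wedge e_2\wedge e_3+\beta'\, e_{-1}\wedge e_{-2}\wedge e_{-3},
\end{equation}
with all five coefficients equal to $1$, is the algebraic group $G_2$ in its $7$-dimensional representation. The same holds whenever the five coefficients are non-zero. Indeed, rescale $e_{\pm1}$ to get $\beta=\beta'=1$, rescale $e_0$ to get $\alpha_1\alpha_2\alpha_3=1$, and replace $e_i$ by $\alpha_ie_i$ for $i=1,2,3$. If moreover $\varphi$ lies in $\Lambda^3V$, then its stabilizer in $SL(V)$ is $G_2(p)$, since every form of $G_2$ over a finite field is split.

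\begin{prop}\label{P:G2}
Assume that $V$ is irreducible and that $H$ contains $a$ such that $P_a$ is irreducible over $\bbF_p$. Then $H\subseteq G_2(p)$.
\end{prop}
\begin{proof}
Since $V$ is self-dual, $i(V\otimes V)>0$. Since $V$ is irreducible of odd dimension, $i(\Lambda^2V)=0$. Hence $i(S^2V)>0$, and by (\ref{E:identity}) the group $H$ fixes a non-zero $\varphi\in\Lambda^3V$.

The eigenvalues $1,x_i^{\pm1}$ of $a$ are distinct. Let $e_0\in V$ and $e_{\pm i}\in V\otimes\bar\bbF_p$ be corresponding eigenvectors. The fixed space of $a$ in $V\oplus S^2V$ has dimension $5$, being spanned over $\bar\bbF_p$ by $e_0$, $e_0^2$ and the $e_ie_{-i}$. By (\ref{E:identity}), its fixed space in $\Lambda^3V$ is therefore spanned by the five monomials in (\ref{E:phi}). So $\varphi$ has the shape (\ref{E:phi}).

The group $\Gal(\bar\bbF_p/\bbF_p)$ fixes $\varphi$ and permutes the six lines spanned by the $e_{\pm i}$ transitively. Consequently the $\alpha_i$ are all zero or all non-zero, and so are $\beta,\beta'$. If the $\alpha_i$ vanish, then $\{\xi\in V^*\mid\iota_\xi\varphi=0\}$ is non-zero, as $\varphi$ does not involve $e_0$. If $\beta=\beta'=0$, then $\{v\in V\mid v\wedge\varphi=0\}$ contains $e_0$. Both subspaces are proper and $H$-stable, so either case contradicts irreducibility. Thus all five coefficients are non-zero.
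\end{proof}

\section{Generating $G_2(p)$}

We use the following consequence of \cite[Corollary 11]{As}.

\begin{theorem}[Aschbacher]\label{T:Aschbacher}
Let $p>11$. A maximal subgroup of $G_2(p)$ is one of the following.
\begin{enumerate}
\item A parabolic subgroup, $SL_3(p).2$, $SU_3(p).2$ or $SO_4^+(p)$. These are reducible on $V$.
\item $PGL_2(p)$, acting on $V$ as on binary sextics.
\item $2^3.L_3(2)$, $L_2(8)$, $L_2(13)$ or $G_2(2)$. These have order at most $12096$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{C:generation}
There is a constant $N\geq17$ with the following property. Let $p>N$, and let $H\subseteq G_2(p)$ be irreducible on $V$. If $H$ contains an element $a$ of order greater than $N$ such that $P_a$ is irreducible over $\bbF_p$, then $H=G_2(p)$.
\end{cor}
\begin{proof}
Take $N=12096$. The group $H$ is not contained in a subgroup of type (1), by irreducibility, nor in one of type (3), by the order of $a$. In type (2) all eigenvalues lie in $\bbF_{p^2}$, and those of $a$ do not.
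\end{proof}

\section{Galois representations modulo $p$}

Let $\sigma$ be a cuspidal automorphic representation of $Sp_6(\bbA_\bbQ)$ such that $\sigma_\infty$ is a holomorphic discrete series representation of scalar weight $k>3$. If $\sigma_\ell$ is unramified, let $R_\ell(x)$ be the characteristic polynomial of its Satake parameter in $SO_7(\bbC)$. We need only the bare existence of Galois representations \cite[Corollary V.1.7]{Sc}; see also \cite[Theorem 18]{HJ}.

\begin{theorem}\label{T:existence}
For every prime $p$ and isomorphism $\bbC\cong\bar\bbQ_p$ there is a continuous representation $\rho_p:\Gal(\bar\bbQ/\bbQ)\to GL_7(\bar\bbQ_p)$ such that, whenever $\ell\neq p$ and $\sigma_\ell$ is unramified, $\rho_p$ is unramified at $\ell$ and $\rho_p(\Fr_\ell)$ has characteristic polynomial $R_\ell$.
\end{theorem}

Like the construction in \cite{MS}, this theorem rests on Arthur's transfer to $GL_7$ \cite{Ar}. One takes the sum of the Galois representations attached to the cuspidal constituents of the transfer, suitably twisted. The theorem holds equally for forms with reducible $\rho_p$, and gives no information on the size of the image or on the field of definition.

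\begin{prop}\label{P:residual}
Let $q$ be a prime. Assume that, for all $\ell\neq q$, $\sigma_\ell$ is unramified, its Satake parameter is of type $G_2$, and $R_\ell$ has coefficients in $\bbZ[\frac1\ell]$. Then for every $p$ there is a continuous semi-simple representation
\[
\bar\rho_p:\Gal(\bar\bbQ/\bbQ)\to GL_7(\bbF_p),
\]
unramified outside $p$ and $q$, such that $\bar\rho_p(\Fr_\ell)$ has characteristic polynomial $R_\ell$ modulo $p$ for $\ell\neq p,q$. Every element of its image is of type $G_2$.
\end{prop}
\begin{proof}
Reduce a stable lattice in $\rho_p$ and semi-simplify. This gives a representation over a finite field of characteristic $p$. By \v Cebotarev, each element of the image is a Frobenius element at some $\ell\neq p,q$. So it is of type $G_2$, and its characteristic polynomial lies in $\bbF_p[x]$. A semi-simple representation over a finite field can be realized over any subfield containing the coefficients of its characteristic polynomials \cite[Lemme 6.13]{DS}.
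\end{proof}

\section{The form of Gross and Savin}

By a theta lift from the compact form of $G_2$, Gross and Savin \cite{GS} constructed a representation $\sigma$ of weight $4$ which satisfies the assumptions of Proposition \ref{P:residual} with $q=5$. Write $R_\ell=(x-1)P_\ell$. The computation of Lansky and Pollack \cite{LP}, also reproduced in \cite[Section 8]{MS}, gives
\begin{align*}
P_2&=x^6+\tfrac54x^5+\tfrac14x^4-\tfrac9{16}x^3+\tfrac14x^2+\tfrac54x+1,\\
P_3&=x^6-\tfrac2{27}x^5+\tfrac{157}{243}x^4-\tfrac{628}{729}x^3+\tfrac{157}{243}x^2-\tfrac2{27}x+1 .
\end{align*}
Multiplying out, one checks that
\begin{equation}\label{E:factor}
P_\ell=(x^3-u_\ell x^2+\bar u_\ell x-1)(x^3-\bar u_\ell x^2+u_\ell x-1)=x^3\,Q_\ell(x+x^{-1}),
\end{equation}
where $u_\ell$, $Q_\ell$ and the discriminant of $Q_\ell$ are as follows:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{|c||c|c|c|}
\hline
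\ell & u_\ell & Q_\ell(y) & \mathrm{disc}\,Q_\ell\\
\hline
2 & \frac{-5+\sqrt{-71}}{8} & y^3+\frac54y^2-\frac{11}4y-\frac{49}{16} & \frac{71\cdot199}{2^8}\\
\hline
3 & \frac{1+4\sqrt{-26}}{27} & y^3-\frac2{27}y^2-\frac{572}{243}y-\frac{520}{729} & \frac{2^{14}\cdot13\cdot7321}{3^{16}}\\
\hline
\end{array}
\]
Put $K_\ell=\bbQ(u_\ell)$. For $\{\ell,\ell'\}=\{2,3\}$, let $\mathcal P_\ell$ be the set of primes $p>17$ such that $Q_\ell$ is irreducible modulo $p$, and $p$ is inert in $K_\ell$ and split in $K_{\ell'}$.

\begin{prop}\label{P:primes}
The sets $\mathcal P_2$ and $\mathcal P_3$ are disjoint, and each has density $1/12$. If $p\in\mathcal P_\ell$ then, over $\bbF_p$, the polynomial $P_\ell$ is irreducible and $P_{\ell'}$ has a cubic factor.
\end{prop}
\begin{proof}
Disjointness is clear. The cubics $Q_2$ and $Q_3$ have no root modulo $5$ and $11$, respectively, and their discriminants are not squares. So the splitting field of $Q_\ell$ has Galois group $S_3$. Its quadratic subfield is $\bbQ(\sqrt{71\cdot199})$ or $\bbQ(\sqrt{13\cdot7321})$, and neither lies in $K_2K_3=\bbQ(\sqrt{-71},\sqrt{-26})$. Thus the three conditions on $p$ are independent, and \v Cebotarev gives the density $\frac13\cdot\frac12\cdot\frac12$.

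Let $p\in\mathcal P_\ell$. As $p$ splits in $K_{\ell'}$, the cubic factor of $P_{\ell'}$ is supplied by (\ref{E:factor}). If $x\in\bar\bbF_p$ is a root of $P_\ell$, then $x+x^{-1}$ has degree $3$, so $x$ has degree $3$ or $6$. If $P_\ell$ were reducible, all its roots would thus lie in $\bbF_{p^3}$. So would the reduction of $u_\ell$, which is the sum of three of them. But that reduction has degree $2$, because $p$ is inert in $K_\ell$.
\end{proof}

\begin{theorem}
For all but finitely many $p$ in the set $\mathcal P_2\cup\mathcal P_3$, which has density $1/6$, the image of $\bar\rho_p$ is $G_2(p)$. In particular, for a set of primes $p$ of density at least $1/6$, the group $G_2(p)$ is the Galois group of an extension of $\bbQ$ unramified outside $5$ and $p$.
\end{theorem}
\begin{proof}
By Proposition \ref{P:primes}, $P_2$ and $P_3$ are irreducible over $\bbQ$. They do not lie in $\bbZ[x]$, so they are not cyclotomic. Let $N$ be as in Corollary \ref{C:generation}. After discarding finitely many primes we may assume that $p>N$ and that, modulo $p$, both polynomials are separable and prime to $x^m-1$ for $1\leq m\leq N$.

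Let $p\in\mathcal P_\ell$, let $H$ be the image of $\bar\rho_p$, and put $a=\bar\rho_p(\Fr_\ell)$ and $b=\bar\rho_p(\Fr_{\ell'})$. By Propositions \ref{P:residual} and \ref{P:primes}, the assumptions of Proposition \ref{P:irreducible} hold, so $H$ is irreducible. By Proposition \ref{P:G2}, $H\subseteq G_2(p)$. The order of $a$ exceeds $N$, so $H=G_2(p)$ by Corollary \ref{C:generation}. The fixed field of the kernel of $\bar\rho_p$ is the required extension.
\end{proof}

\appendix
\section{Generation without the list of maximal subgroups}

The proof is complete. For the reader who prefers to avoid Theorem \ref{T:Aschbacher}, here is a direct proof of Corollary \ref{C:generation}, with a larger $N$. The idea of taking logarithms of unipotent elements is Nori's \cite{No}. Let $J$ be the constant in Jordan's theorem: every finite subgroup of $GL_7(\bbC)$ has a normal abelian subgroup of index at most $J$. We take $N=\max(12J^2,\,2\cdot84^{14})$.

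Let $\mathfrak g\subseteq\End(V)$ be the Lie algebra of $G_2$ over $\bbF_p$, and let $T$ be the maximal torus containing $a$. The weights of $T$ on $V\otimes\bar\bbF_p$ are $0$, with weight vector $e_0$, and the six short roots, which we take to have length $1$. Frobenius permutes the short roots transitively, so it acts on the character lattice as a rotation of order $6$. The characters trivial on $a$ form a sublattice stable under this rotation, whose index is the order of $a$. If it contains $\chi\neq0$, this index is at most $|\chi|^2$. Since roots have length at most $\sqrt3$, we conclude:
\begin{itemize}
\item[$(*)$] for $1\leq m\leq J$, the twelve roots and $0$ take distinct values on $a^m$.
\end{itemize}

\smallskip
\noindent\emph{Step 1: $p$ divides $|H|$.} Otherwise $H$ lifts to $GL_7(\bbZ_p)$, so it has a normal abelian subgroup $A$ of index at most $J$. Then $a^m\in A$ for some $1\leq m\leq J$. By $(*)$, $a^m$ has distinct eigenvalues on $V$. Hence $A\subseteq T$, and $A$ fixes $e_0$. Now $V^A$ is a non-zero proper $H$-submodule, a contradiction.

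\smallskip
\noindent\emph{Step 2: the logarithms of the unipotent elements of $H$ span $\mathfrak g$.} Their span $L$ is $H$-stable, and non-zero by Step 1. Let $X$ be one of these logarithms, and let $Y\in L$. For $t\in\bbF_p$ we have $e^{tX}\in H$, so $e^{tX}\varphi=\varphi$ and $e^{tX}Ye^{-tX}\in L$. These are polynomial conditions of degree at most $18<p$ in $t$, so they hold identically. Differentiating, $X\in\mathfrak g$ and $[X,Y]\in L$. Thus $L$ is a subalgebra of $\mathfrak g$.

By $(*)$, $L\otimes\bar\bbF_p$ is the sum of some root spaces and a subspace of $\mathrm{Lie}(T)$. If no short root occurs, then $L$ kills $e_0$, and the common kernel of $L$ is a non-zero proper $H$-submodule of $V$. So one short root occurs, and by Frobenius all of them do. For $p>3$ the short root spaces generate the whole Lie algebra. Hence $L=\mathfrak g$.

\smallskip
\noindent\emph{Step 3: counting.} Choose a basis $X_1,\dots,X_{14}$ of $\mathfrak g$ among these logarithms, and a linear map $\lambda:\End(V)\to\bbF_p^{14}$ taking it to the standard basis. The polynomial map
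\[
F(t_1,\dots,t_{14})=\lambda\bigl(e^{t_1X_1}\cdots e^{t_{14}X_{14}}\bigr)
\]
has degree at most $84$ and sends $\bbF_p^{14}$ into $\lambda(H)$. Its Jacobian determinant equals $1$ at the origin and has degree at most $14\cdot83<p/2$, so it is non-zero on at least half of $\bbF_p^{14}$. By B\'ezout's theorem, each fiber of $F$ contains at most $84^{14}$ such points. Therefore $|H|\geq p^{14}/N$. As $|G_2(p)|<p^{14}$, the index of $H$ is less than $p$. So the elements of order $p$ in $G_2(p)$ act trivially on the cosets of $H$, and lie in $H$. They generate $G_2(p)$. \qed

\end{document}
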